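\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Optimal exponents in gradient estimates for porous medium and fast diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents{}

\begin{abstract}
We determine the optimal exponent in the local Hamilton type gradient estimate for $u_t=\Delta u^m$ in three ranges of $m$. For large $m$ it is given by the Aronson--Graveleau focusing solution, which therefore has the worst H\"older exponent among all solutions, radial or not. For small $m$ it is given by the anomalous extinction solution. For $\frac{n-2}{n+2}<m<1$ we bound $\nabla\log u$, and we show that this bound fails for $m<\frac{n-2}{n+2}$.
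\end{abstract}

\section{Introduction}

This paper concerns local gradient estimates for
\begin{equation}\label{eq}
\frac{\partial u}{\partial t}=\Delta u^m
\end{equation}
in $n\ge2$ space dimensions. This is the porous medium equation (PME) if $m>1$ and the fast diffusion equation (FDE) if $0<m<1$. In both cases uniform parabolicity is lost where $u$ is small. An estimate that assumes no lower bound on $u$ therefore carries a power of $u$ as a weight, and we ask for the best power.

Call $h\in\R$ \emph{admissible} if there is $C=C(m,n,h)$ such that every smooth solution with $0<u\le M$ on $B(x_0,R)\times(t_0-T,t_0]$ satisfies
\begin{equation}\label{est}
u^{m+h-3}|\nabla u|^2(x_0,t_0)\le CM^h\left(\frac1T+\frac{M^{m-1}}{R^2}\right).
\end{equation}
Throughout the paper we write
\[
\theta=\frac{m+h-1}{2},\qquad m_s=\frac{n-2}{n+2}.
\]
Thus (\ref{est}) is a Lipschitz bound for $u^\theta$, or for $\log u$ if $\theta=0$. It gets stronger as $h$ decreases. Let $h_*=h_*(m,n)$ be the infimum of the admissible exponents.

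For the heat equation, estimates of this kind are due to Hamilton \cite{Ha} and, in local form, to Souplet and Zhang \cite{SZ}. For PME, B\'enilan \cite{Be} bounded $\nabla u^m$ when $(n-1)(m-1)^2<1$. Under the same restriction on $m$, Hu, Qian and Zhang \cite{HQZ} used martingales to bound the left hand side of (\ref{est}), for PME and FDE, whenever
\[
|h-m|<\sqrt{1-(n-1)(m-1)^2}.
\]
Their local bound has explicit constants and an additional term that grows with $T$. Xu \cite{Xu} showed that $h=1-m$ is admissible if $1-\frac4{n+3}<m<1$. Recently Sun and Yang \cite{SY} proved that $h_*<\infty$ for every $m\ne1$, also on manifolds. Their exponent comes from a De Giorgi iteration, and they leave its optimal value open. For PME, the Lipschitz continuity of a high power of $u$ goes back to Ivanov, and finding the best power is a form of the long-standing problem of the optimal H\"older exponent. See \cite{GS} for this history.

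Obstructions come from self-similar solutions
\begin{equation}\label{ss}
U(x,t)=(-t)^\alpha F\left(\frac{|x|}{(-t)^\beta}\right),\qquad 2\beta=1+(m-1)\alpha,\qquad \gamma=\frac\alpha\beta,
\end{equation}
where $\alpha=\alpha(m,n)$ is determined by a nonlinear eigenvalue problem for an ODE. We use two existence results.
\begin{itemize}
\item[(A)] (Aronson and Graveleau \cite{AG}.) If $m>1$, there is a weak solution (\ref{ss}) with $\frac12<\beta<1$. Its profile $F$ is continuous, vanishes on an interval $[0,\rho]$ with $\rho>0$, and is positive on $(\rho,\infty)$. Moreover $F(r)/r^\gamma$ has a finite positive limit as $r\to\infty$.
\item[(B)] (King \cite{Ki}, Peletier and Zhang \cite{PZ}; see also \cite[Chapter 7]{Va}.) If $n\ge3$ and $0<m<m_s$, there is a smooth positive solution (\ref{ss}) with $\alpha,\beta>0$ for which $r^{n-2}F^m(r)$ has a finite positive limit. In this case we put $\rho=0$.
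\end{itemize}
Both solutions are bounded near $(0,0)$. Along $|x|=r(-t)^\beta$, the left hand side of (\ref{est}) is a multiple of $(-t)^{\alpha h-1}$. After approximating by positive solutions in case (A), we get
\begin{equation}\label{lower}
h_*\ge1/\alpha\qquad\text{if } m>1\text{ or }0<m<m_s.
\end{equation}
These solutions describe the singularities of radial solutions \cite{AA1,GP}. Without symmetry the situation is richer, since PME also has non-radial self-similar focusing solutions \cite{AA2}. Our main result says that for extreme values of $m$ nothing is worse than the radial example.

\begin{thm}\label{T1}
For every $n\ge2$ there is $m_1(n)>1$, and for every $n\ge3$ there is $m_0(n)\in(0,m_s)$, such that
\[
h_*(m,n)=\frac1{\alpha(m,n)}\qquad\text{if } m\ge m_1\text{ or } 0<m\le m_0 .
\]
That is, \textup{(\ref{est})} holds for all $h>1/\alpha$ and fails for all $h<1/\alpha$.
\end{thm}

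The value $h=1/\alpha$ corresponds to $\theta=1/\gamma$. Bounded non-negative weak solutions are locally uniform limits of positive ones, and in case (A) we have $U(x,0)=c|x|^\gamma$. This gives the following consequence.

\begin{cor}
Let $n\ge2$ and $m\ge m_1(n)$. Every bounded non-negative local weak solution of PME is locally H\"older continuous in $x$ with every exponent smaller than the Aronson--Graveleau exponent $\gamma$. No exponent larger than $\gamma$ has this property.
\end{cor}

Our second theorem treats a range in which the answer is explicit.

\begin{thm}\label{T2}
Let $n\ge2$ and $0<m<1$. Then $h_*=1-m$ if and only if $m\ge m_s$. If $m>m_s$, the exponent $1-m$ is itself admissible:
\begin{equation}\label{log}
\frac{|\nabla u|^2}{u^2}(x_0,t_0)\le C\left(\frac{M^{1-m}}T+\frac1{R^2}\right).
\end{equation}
\end{thm}

This moves Xu's threshold $1-\frac4{n+3}$ to the sharp value $1-\frac4{n+2}$. Integrating (\ref{log}) gives an elliptic Harnack inequality for bounded solutions, also in the part of this range where $m\le\frac{n-2}n$. In both theorems, letting $R\to\infty$ gives the global bound $u^{m+h-3}|\nabla u|^2\le C\|u_0\|_\infty^h/t$ for the Cauchy problem.

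Some cases remain open. For $1<m<m_1$ and $m_0<m<m_s$ we do not know whether (\ref{lower}) is an equality, and our proof gives no numerical values for $m_0$ and $m_1$. We also do not decide whether $h_*$ itself is admissible in Theorem \ref{T1}, or when $m=m_s$.

Both theorems are reduced by rescaling to Liouville theorems, a strategy familiar from semilinear problems \cite{PQS}. For Theorem \ref{T2} we then use moving spheres \cite{LZ}. Reflection arguments were applied to the conformal case $m=m_s$ in \cite{Ye,JX}. For Theorem \ref{T1} we test $u-U$ against an explicit solution $\psi$ of the adjoint linearized equation. By convexity the nonlinear remainder has a sign, and it enters multiplied by $\Delta\psi$. For extreme $m$, this product has the favourable sign wherever $U$ varies rapidly. Elsewhere the linearized equation is close to the heat equation, and a correction of the functional absorbs the remainder.

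Section 2 contains the proof of Theorem \ref{T2}, which is the simpler one. Theorem \ref{T1} is proved in Section 3.

\section{Gradient estimate for FDE above the Sobolev exponent}

From now on we rescale time and write (\ref{eq}) as
\begin{equation}\label{eq2}
mu_t=\Delta w,\qquad w=u^m.
\end{equation}
By scaling, $h$ is admissible if and only if $u^{\theta-1}|\nabla u|(0,0)\le C$ for all solutions with $0<u\le1$ on $B_1\times(-1,0]$. An \emph{ancient solution} is a continuous non-negative weak solution on $\R^n\times(-\infty,0]$. We use two standard facts.
\begin{itemize}
\item[(F1)] Locally uniformly bounded families of non-negative solutions are locally equicontinuous, up to the final time \cite{DGV}. Near points where they are bounded away from zero, classical theory then bounds all their derivatives.
\item[(F2)] Let $u$ be an ancient solution. If $m>1$, assume $u=O(|x|^{2/(m-1)})$ at infinity, locally uniformly in time. Then $u_t\in L^1_{loc}$, $\nabla w\in L^2_{loc}$ and $(m-1)u_t\ge0$.
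\end{itemize}
The sign in (F2) follows by letting $t_1\to-\infty$ in the B\'enilan--Crandall inequality $(m-1)(t-t_1)u_t\ge-u$ \cite{BC}. That inequality applies by the existence and uniqueness theories of \cite{BCP} for $m>1$ and \cite{HP} for $m<1$.

\begin{lem}\label{blow1}
Let $m<1$ and $\theta\ge0$. If $h$ is not admissible, there is a positive ancient solution with $u^{\theta-1}|\nabla u|\le2$ and $u(0,0)=|\nabla u|(0,0)=1$.
\end{lem}
\begin{proof}
Take solutions $0<u_k\le1$ on $B_1\times(-1,0]$ such that $G_k=u_k^{\theta-1}|\nabla u_k|$ satisfies $G_k(0,0)\to\infty$. On $\bar B_{1/2}\times[-\frac14,0]$ let $d=\min\{\frac12-|x|,(t+\frac14)^{1/2}\}$, and let $(x_k,t_k)$ maximize $dG_k$. Let $d_k,\omega_k,r_k$ be the values of $d$, $u_k$, $u_k/|\nabla u_k|$ at that point. Since $\omega_k\le1$, we have $d_k/r_k\to\infty$. The solutions
\[
\tilde u_k(x,t)=\omega_k^{-1}u_k(x_k+r_kx,\ t_k+\omega_k^{1-m}r_k^2t)
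\]
have the required normalization, and satisfy the required gradient bound on sets exhausting $\R^n\times(-\infty,0]$.

Let $I(t)=\int\tilde u_k\zeta$ for a fixed cut-off function $\zeta$. The gradient bound gives $I(0)\le C$ and $\tilde u_k\le C_R(1+I)$ on $B_R$. So $|I'|\le C(1+I)^m$ by (\ref{eq2}), and the $\tilde u_k$ are locally uniformly bounded. By (F1) a subsequence converges to an ancient solution. By (F2) each $w(\cdot,t)$ is superharmonic and positive at the origin. Hence the limit is positive and the convergence is smooth.
\end{proof}

Let $n\ge3$, $m_s\le m<1$, $p=1/m$ and $\tau=n+2-(n-2)p\ge0$. For a positive ancient solution we have $w^{p-1}w_t=\Delta w\le0$. Its Kelvin transform $w_\lambda(x,t)=(\lambda/|x|)^{n-2}w(\lambda^2x/|x|^2,t)$ satisfies
\begin{equation}\label{kelvin}
\Delta w_\lambda=(\lambda/|x|)^\tau w_\lambda^{p-1}\partial_tw_\lambda .
\end{equation}
Since $\partial_tw_\lambda\le0$, it is a subsolution in $|x|>\lambda$. We say that $P(\lambda,t)$ holds if $w_\lambda(\cdot,t)\le w(\cdot,t)$ in $|x|\ge\lambda$.

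\begin{lem}\label{spheres}
\textup{(a)} Let $\underline w$ be a positive subsolution on $\{|x|\ge R\}\times[t_1,t_2]$ which tends uniformly to zero at infinity. If $\underline w\le w$ on the parabolic boundary, then $\underline w\le w$.

\textup{(b)} If $|\nabla\log w(\cdot,t)|\le1/(2L)$ on $B_L$, then $P(\lambda,t)$ holds for $\lambda\le L/3$.

\textup{(c)} If $P(\lambda,0)$ holds for all $\lambda$ and all choices of origin, then $w(\cdot,0)$ is constant.
\end{lem}
\begin{proof}
(a) As in \cite{HP}, Kato's inequality shows that $\int_{t_1}^{t_2}(\underline w-w)_+dt$ is subharmonic. It vanishes on $|x|=R$ and at infinity, so it is zero.

(b) In $B_L$ the function $|x|^{(n-2)/2}w$ is non-decreasing along rays, which settles $|x|\le L$. For $|x|\ge L$, superharmonicity gives $w\ge e^{-1/2}(L/|x|)^{n-2}w(0,t)$, while $w_\lambda\le e^{1/2}(\lambda/|x|)^{n-2}w(0,t)$.

(c) $P(\lambda,0)$ implies $\partial_r\log w\ge-\frac{n-2}{2\lambda}$ on $|x|=\lambda$. Moving the origin and letting $\lambda\to\infty$, we find that every directional derivative is non-negative.
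\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The stationary solutions $w=\varepsilon(2+x_1)$ on $B_1$, with $\varepsilon\to0$, show that no $h<1-m$ is admissible. If $m<m_s$, then $h_*\ge1/\alpha>1-m$ by (\ref{lower}), because $\beta>0$. It remains to exclude the solution of Lemma \ref{blow1} in the two cases below. For $n=2$ this is immediate, since positive superharmonic functions are constant. Let $n\ge3$.

\emph{Case 1: $m\ge m_s$ and $\theta>0$.} As $t\to-\infty$, we have $\nabla\log u\to0$ locally uniformly. If $u(0,t)\to\infty$, this follows from the Lipschitz bound on $u^\theta$. Otherwise $w$ converges smoothly to a positive harmonic function, which is constant. So for any origin and any $\lambda$, Lemma \ref{spheres}(b) gives $P(\lambda,t)$ for very negative $t$. Part (a) gives $P(\lambda,0)$, and part (c) contradicts $|\nabla u|(0,0)=1$.

\emph{Case 2: $m>m_s$ and $\theta=0$.} Let $\mathcal S$ be the class of positive ancient solutions with $|\nabla\log u|\le2$. It is invariant under translations in space and backward in time, and under $u\mapsto Au(x,A^{m-1}t)$. Its members with $u(0,0)=1$ form a compact set in $C^\infty_{loc}$, by the proof of Lemma \ref{blow1}. Let $\Lambda$ be the supremum of those $\lambda_0$ for which $P(\lambda,0)$ holds for all $\lambda\le\lambda_0$ and all members of $\mathcal S$. By Lemma \ref{spheres}, $\Lambda>0$ and it suffices to show $\Lambda=\infty$.

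Suppose $\Lambda<\infty$. There are $u_k\in\mathcal S$ with $u_k(0,0)=1$, radii $\lambda_k\to\Lambda$ and points $|x_k|>\lambda_k$ with $w_k(x_k,0)<(w_k)_{\lambda_k}(x_k,0)$. Let $u\in\mathcal S$ be a limit of the $u_k$. It satisfies $P(\Lambda,t)$ for all $t$. If $w\equiv w_\Lambda$, then (\ref{kelvin}) and $\tau>0$ force $w_t\equiv0$. Then $w$ is constant, which is incompatible with $w\equiv w_\Lambda$. So at time $0$ the strong maximum principle gives $w>w_\Lambda$ in $|x|>\Lambda$, and Hopf's lemma gives $\partial_r(w-w_\Lambda)>0$ on $|x|=\Lambda$. Hence $|x_k|\to\infty$.

By superharmonicity, $R^{n-2}\min_{|x|=R}w_k(x,0)\le|x_k|^{n-2}w_k(x_k,0)$ for $R\le|x_k|$. In the limit,
\begin{equation}\label{tail}
R^{n-2}\min_{|x|=R}w(x,0)\le\Lambda^{n-2}\qquad\text{for all }R.
\end{equation}
In particular $u$ is not constant. It follows that $w_t<0$ everywhere. Indeed, otherwise the strong maximum principle for $w_t$ makes $w$ harmonic, hence constant, up to some time, and then for all times by uniqueness \cite{HP}.

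On $\{|x|\ge2\Lambda\}\times[-1,0]$ we now have $\partial_tw_\Lambda\le-c|x|^{2-n}$. Put $\underline w=w_\Lambda+\varepsilon(1+t)|x|^{2-n}$. For small $\varepsilon$ we have $\underline w_t\le2^{-\tau}\partial_tw_\Lambda$, and so
\[
\underline w^{p-1}\underline w_t\le2^{-\tau}w_\Lambda^{p-1}\partial_tw_\Lambda\le\Delta w_\Lambda=\Delta\underline w .
\]
Since $w_\Lambda$ is now a strict subsolution, $w>w_\Lambda$ on $|x|=2\Lambda$ at all times. So $\underline w\le w$ on the parabolic boundary if $\varepsilon$ is small. Lemma \ref{spheres}(a) gives $\liminf_{x\to\infty}|x|^{n-2}w(x,0)\ge\Lambda^{n-2}+\varepsilon$, contradicting (\ref{tail}).
\end{proof}

\section{Gradient estimate for PME and FDE with extreme exponents}

\subsection{From gradient bound to ancient solutions}

\begin{lem}\label{blow2}
Let $h>0$ and $\theta>0$. If $h$ is not admissible, there is an ancient solution with
\begin{equation}\label{anc}
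u(0,0)=0,\qquad \max_{\bar B_1\times[-1,0]}u=1,\qquad u\le\max\{1,|x|^{1/\theta},|t|^{1/h}\}.
\end{equation}
\end{lem}
\begin{proof}
For a solution $0<u\le1$ on $B_1\times(-1,0]$, an integer $k\ge2$ and $0<\omega\le1$, the function $u^{\omega}(x,t)=\omega^{-1}u(\omega^\theta x/k,\omega^ht/k^2)$ is a solution on $B_k\times(-k^2,0]$. Let $N(\omega)$ be its maximum over $\bar B_1\times[-1,0]$.

Suppose that for some $k$ every such $u$ has $N(\omega)\le1$ at $\omega=\min\{1,ku(0,0)\}$. Since $u^\omega(0,0)\ge1/k$, (F1) bounds $|\nabla u^\omega|(0,0)$. This says that $h$ is admissible.

So for each $k$ there is a solution with $N(\omega)>1$ at $\omega=ku(0,0)<1$. Increase $\omega$ to the largest value in $(0,1]$ at which $N(\omega)=1$. By maximality and $u\le1$, the function $u^\omega$ has the last two properties in (\ref{anc}). Also $u^\omega(0,0)\le1/k$. Now let $k\to\infty$ and use (F1).
\end{proof}

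In view of (\ref{lower}), Theorem \ref{T1} follows from the next statement. Note that $h>1/\alpha$ implies $1/\theta<\gamma$.

\begin{prop}\label{liou}
Let $n\ge2$ and $m$ be sufficiently large, or let $n\ge3$ and $m$ be sufficiently small, depending only on $n$. If $h>1/\alpha$, no ancient solution satisfies \textup{(\ref{anc})}.
\end{prop}

\subsection{The adjoint solution}

Let $U$ be the solution (A) or (B), adapted to (\ref{eq2}). \emph{A prime now denotes $r\,d/dr$.} Set $b=\alpha+n\beta$, and for $r>\rho$ set
\[
a=F^{m-1},\quad q=\frac{r^2}a,\quad \lambda=\frac{F'}F,\quad Y=\beta q-\lambda,\quad \Gamma=\exp\left(-\int_\rho^rY\frac{dr}r\right).
\]
The profile equation $\Delta F^m=m(\beta F'-\alpha F)$ becomes
\begin{equation}\label{ode}
q'=q\,(2-(m-1)\lambda),\qquad \lambda'=-m\lambda^2-(n-2)\lambda+q(\beta\lambda-\alpha).
\end{equation}
Integrating the profile equation over $B_r$, and differentiating $Y$, we get
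\begin{equation}\label{Y}
Y=\frac{b}{r^{n-2}F^m}\int_\rho^rF(y)y^{n-1}dy>0,\qquad Y'=(\alpha+2\beta)q+(n-2-mY)\lambda .
\end{equation}
In case (A) write $\sigma=\log(r/\rho)$. By (F2), $\lambda\ge\gamma$. So $F$ increases, and (\ref{Y}) gives
\begin{equation}\label{front}
aY\le\frac bn r^2(1-e^{-n\sigma}),\qquad a'=(m-1)(\beta r^2-aY).
\end{equation}
Hence, as $\sigma\to0$, we have $a\sim(m-1)\beta\rho^2\sigma$, $a\lambda\to\beta\rho^2$ and $\limsup Y\le\frac{n+\gamma}{m-1}$.

\begin{lem}\label{mono}
$\lambda'<0$ on $(\rho,\infty)$.
\end{lem}
\begin{proof}
This holds near $\rho$, since $\lambda'\sim-(m-1)\lambda^2$ in case (A) and $\lambda'\sim-2\alpha q/n$ in case (B). Suppose $\lambda'$ first vanishes at the point $(q_1,\lambda_1)$ of the phase plane. By (\ref{ode}), $\lambda_1>\gamma$ in case (A), and $-\frac{n-2}m<\lambda_1<0$ in case (B). This point is not an equilibrium, so $\lambda''=q'(\beta\lambda_1-\alpha)>0$ there.

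The past orbit is a graph $q=\bar q(\lambda)$ over $[\lambda_1,\infty)$ in case (A), and over $[\lambda_1,0)$ in case (B). The orbit now enters the region $\{\lambda>\lambda_1,\ q>\bar q(\lambda)\}$, respectively $\{\lambda_1<\lambda<0,\ 0<q<\bar q(\lambda)\}$. It cannot cross itself, and on the part of the boundary where $\lambda=\lambda_1$ we have $\lambda'=(q-q_1)(\beta\lambda_1-\alpha)>0$. So $\lambda\ge\lambda_1$ from then on, contrary to the behaviour of $F$ at infinity.
\end{proof}

\begin{lem}\label{adj}
Let $N=n(m-1)+2$ and $\Psi=\Gamma a\left(1-\frac{m-1}2\lambda\right)$. For $r>\rho$,
\[
\Psi'=\tfrac12\Gamma a(N\lambda-q),\qquad \Delta\Psi=\left(\tfrac12Y-b\right)\Gamma,\qquad b\Psi+\beta\Psi'=-a\Delta\Psi .
\]
Thus $\psi=(-t)^{-b}\Psi(|x|/(-t)^\beta)$ solves $\psi_t+U^{m-1}\Delta\psi=0$ where $U>0$.
\end{lem}
\begin{proof}
The first formula follows from $(\Gamma a)'=(m\lambda-\beta q)\Gamma a$, (\ref{ode}) and (\ref{ss}). Differentiating again gives $\Psi''+(n-2)\Psi'=\frac12\Gamma aq(Y-N\alpha-n)$, and $N\alpha+n=2b$. The third formula follows from $N\beta=(m-1)b+1$.
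\end{proof}

We now describe the plan common to both cases. Suppose $u$ satisfies (\ref{anc}) with $h>1/\alpha$. Fix a small $\eta>0$ and replace $u$ by $Au(x,A^{m-1}t)$, where $A^m=1+\eta$ for PME and $A=1+\eta$ for FDE. Write $s=-t$, and let a dot denote $s\,d/dt$. We will construct continuous functions $J(s)$ and $Q(s)\ge0$ on a half-line $s\ge s_1$ with two properties.
\begin{itemize}
\item[(P1)] $J(s_1)>0$, and $J(s)<-\eta$ for large $s$.
\item[(P2)] On every interval $[s_1,s_2]$ on which $J\ge-\eta$, we have $Q<\eta$, and $\cE=J+Q$ satisfies $\dot\cE\le C\cE^2$ in the sense of distributions.
\end{itemize}
These are contradictory. At the least $s_2$ with $J(s_2)=-\eta$ we have $\cE<0$. By Gronwall's lemma $\cE$ stays negative forward in time, whereas $\cE(s_1)>0$.

All our functionals are scale invariant: their value at time $-s$ equals their value at time $-1$ for $u_s(x,t)=s^{-\alpha}u(s^\beta x,st)$. We therefore compute at $t=-1$, where $U=F$ and $\psi=\Psi$, and usually write $u$ for $u_s$. Constants $c,C$ depend only on $n$ unless indicated. The symbol $o(1)$ refers to the limit in $m$, which is taken last, and is uniform in $u$ and $s$. Finally,
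\[
\Gamma_0=e^{-r^2/4},\qquad \cL=\Delta+\tfrac12x\cdot\nabla+\tfrac n2 .
\]

\subsection{PME with large $m$}

\subsubsection{The profile}

The limit $\beta\to\frac12$ below is known from \cite{AGV}. We need more precise information on the profile.

\begin{lem}\label{prof}
The profile can be normalized so that $F(1)=1$ and the following hold as $m\to\infty$, for some radii $r_m\to0$ with $r_m>e^2\rho$.

\textup{(i)} $m\lambda=o(1)$ on $r\ge r_m$. In particular $m\alpha\to0$, $\beta\to\frac12$ and $b\to\frac n2$. On $[r_m,1/r_m]$ the functions $F^m$, $\Gamma/\Gamma_0$ and $\Psi/\Gamma_0$ tend uniformly to $1$. On $(\rho,1]$ we have $Y\le\frac23$ and $\Gamma\ge\frac12$.

\textup{(ii)} $\Psi>0$ for $\sigma\ge2$. With $k=(m-1)\rho^2/2$, we have $a\ge ck\sigma$ for $0<\sigma\le2$, and $\kappa:=mk\rho^n\to0$.
\end{lem}
\begin{proof}
We have $\gamma<1/(m-1)$, and (\ref{Y}) reads $Y'=(2+\gamma)Y+(n+\gamma-mY)\lambda$. So $Y'\le3Y$ whenever $mY\ge n+\gamma$, and therefore $Y\le Ce^{3\sigma}/m$. In particular $Y\le Cm^{-1/2}$ for $\sigma\le\sigma_1:=\frac16\log m$.

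Let $\mu=m\lambda$. From (\ref{ode}) and $\beta q=\lambda+Y$ we get $\mu'\le-\frac12\mu^2+Y\mu$, so $\mu\le4/\sigma$ for $\sigma\le\sigma_1$. By Lemma \ref{mono}, $\Psi>0$ for $\sigma\ge2$ and $m\gamma\le\mu\le4/\sigma_1$ for $\sigma\ge\sigma_1$. At $\sigma_1$ we have $q=o(1)$, and afterwards $1\le q'/q\le2$. Using the scaling $F\mapsto l^{2/(m-1)}F(\cdot/l)$, we place at $r=1$ the point beyond $\sigma_1$ where $q=1$. Then $F(1)=1$ and $\rho e^{\sigma_1}\to0$. Also $0<Y\le\beta q\le\beta r$ on $[\rho e^{\sigma_1},1]$. It follows that $F^m\to1$, $Y\to r^2/2$ and $\Gamma\to\Gamma_0$ locally uniformly on $(0,\infty)$. This proves (i) if $r_m\ge\rho e^{\sigma_1}$ tends to zero slowly enough.

Since $b/n-\beta\to0$, (\ref{front}) gives $a'\ge ck$ for $\sigma\le2$. Hence $k\le Ca(e^2\rho)\le C$. Now $\kappa\le Ck^2\rho^{n-2}$, which tends to zero if $n\ge3$. If $n=2$, then $\mu'\ge-\mu^2$, so $\mu\ge1/\sigma$. Then $F^m(e^2\rho)\le2/\sigma_1$, so $k\to0$ and again $\kappa\to0$.
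\end{proof}

At the free boundary, $\Psi(\rho)=-\beta k$ and $\Psi'(\rho)=bk$. We extend $\Psi$ into the hole $r<\rho$ by
\[
\Psi=-k(\beta+bg),\qquad g(r)=\int_r^\rho(\rho/y)^{n-2}\frac{dy}y\ge|\sigma| .
\]
The extension is $C^1$ across $r=\rho$ and harmonic in the punctured hole. In the hole,
\begin{equation}\label{hole}
\psi_t=b\Psi+\beta\Psi'=-b(\alpha+2\beta)kg\le-kg .
\end{equation}
The distribution $\Delta\psi$ has a point mass at the origin. It will not contribute, because $u(0,t)=0$ for all $t$ by (F2).

By (F2) we also have $w(x_1,0)=1+\eta$ for some $|x_1|\le1$, and $w\le(1+\eta)\max\{1,|x|\}^{m/\theta}$ at all times. Put $\xi=w/U^m$, and recall that $F\ge r^\gamma$ for $r\ge1$. For every $u_s$ with $s\ge1$ we obtain
\begin{equation}\label{upper}
w\le2\ \text{ on }B_1,\qquad \xi\le1+2\eta\ \text{ on } r\ge r_m .
\end{equation}
Since $1/\theta<\gamma$, we also have $\xi\to0$ uniformly on $r\ge r_m$ as $s\to\infty$.

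\subsubsection{Decomposition of the functional}

The natural functional is $\int m(u-U)\psi$. We modify it to allow for other holes of $u$, and to gain a gradient term where $\Delta\psi>0$. Let
\[
z=m(u-U),\qquad f=w-U^m,\qquad \delta=e^{-20},\qquad S=\{\psi>0,\ \xi<\delta\}.
\]
Put $\tilde z=m(\delta^{1/m}-1)U$ on $S$ and $\tilde z=z$ elsewhere. Put also
\[
v=\xi^5-1,\qquad G=\frac{\xi^{10}-1}{10},\qquad K=\frac{\xi^{9+1/m}-1}{9+1/m}.
\]
For $0\le\xi\le\frac32$ we have
\begin{equation}\label{GK}
0\le G-K\le\int_1^\xi y^8(y-1)\,dy\le\frac25\int_1^\xi y^4(y^5-1)\,dy=\frac{v^2}{25}.
\end{equation}
Everywhere $z_t=\Delta f$. On $\{\psi>0\}$ the chain rule, justified by (F2), gives
\begin{align*}
\tilde z_t&=\Delta f-1_S\,mu_t+1_S\,\delta^{1/m}\Delta U^m,\\
(UK)_t&=\Delta(U^mG)-\tfrac9{25}U^m|\nabla v|^2+9(G-K)\Delta U^m .
\end{align*}
Fix a smooth function $0\le\varphi\le1$ of $r=|x|/s^\beta$ which vanishes exactly for $r\le\frac12$ and equals $1$ for $r\ge1$. Define
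\begin{gather*}
\Phi=(1-\varphi)\tilde z+\varphi UK,\qquad J=\int\Phi\psi\,dx,\\
\nu=(1-\varphi)1_S\,mu_t+\tfrac9{25}\varphi U^m|\nabla v|^2\ge0 .
\end{gather*}
On the support of $\nabla\varphi$, both $U^mG-f$ and $UK-\tilde z$ are $O(v^2)$. Let $\Xi$ be $\psi$, or a test function compactly supported in $\{\psi>0\}$. Then
\begin{align}
\frac d{dt}\int\Phi\Xi={}&\int\Big(\Phi\,\Xi_t+\big[(1-\varphi)f+\varphi U^mG\big]\Delta\Xi-\nu\,\Xi\Big)\nonumber\\
&+\int\big[(1-\varphi)1_S\,\delta^{1/m}+9\varphi(G-K)\big]\Xi\,\Delta U^m\nonumber\\
&+\int O(v^2)\big(|\nabla\varphi|+|\Delta\varphi|\big)\big(|\Xi|+|\nabla\Xi|\big).\label{dec}
\end{align}
For $\Xi=\psi$, no term arises on $\{\psi=0\}$, because $\tilde z\psi=z\psi+m(\delta^{1/m}U-u)_+\psi_+$. None arises at infinity, because $Y\ge r/3$ and $F^m\le r$ for $r\ge1$.

For $r>\rho$ let $\cR=f-a\tilde z$. On $S$ we have $\cR\ge18F^m$. Off $S$,
\[
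\cR=F^m\big(\xi-1-m(\xi^{1/m}-1)\big)=F^m\Big(\big(1+\tfrac z{mF}\big)^m-1-\tfrac zF\Big).
\]
The first expression is at least $F^m(\sqrt\xi-1)^2$. The last bracket is convex in $z/F$, uniformly so for $|z|\le F$. Hence on $\rho<r\le1$,
\begin{equation}\label{R}
cf^2\le\cR\le C,\qquad\text{and}\qquad \cR\ge ca\min\{|z|,z^2/F\}\ \text{ off }S .
\end{equation}
On $[r_m,1]$, $\cR$ is comparable to $v^2$. The favourable terms are measured by
\[
\cG=\int_{r<\rho}kgz+\int_{\rho<r<1}\cR,\qquad \cD=\cG+\int\nu\Psi+\int_{r>r_m}v^2F^m\Gamma .
\]
Note that $z=mu\ge0$ in the hole.

\begin{lem}\label{dJ}
There is a compact annulus $\cA\subset\{r>\frac12\}$, depending only on $n$, such that
\[
\dot J\le-c\cD+C\int_\cA v^2,\qquad \int_\cA|\nabla v|^2\le C\cD .
\]
\end{lem}
\begin{proof}
Take $\Xi=\psi$ in (\ref{dec}). By (\ref{hole}), the hole contributes at most $-\int_{r<\rho}kgz$. For $r>\rho$, Lemma \ref{adj} turns the first two terms of the first integrand into
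\[
\big[(1-\varphi)\cR+\varphi F^m(G-K)\big]\Delta\Psi .
\]
Where $\Psi>0$ we have $(m-1)\lambda<2$, and so $\Psi\Delta F^m\le\beta m\lambda F^m\Gamma\le2F^m\Gamma$.

On $(\rho,1]$ we have $\Delta\Psi\le-\frac23\Gamma$. Since $\cR\ge18F^m$ on $S$, the sum of $(1-\varphi)\cR\Delta\Psi$ and the term containing $\delta^{1/m}$ is at most $-\frac14(1-\varphi)\cR$. Apart from $-\nu\Psi$, the other terms there are $O(v^2)(\varphi+|\nabla\varphi|+|\Delta\varphi|)$. They are absorbed on $r\le\frac12+\varepsilon_0$ if $\varepsilon_0>0$ is small.

On $r\ge1$, by (\ref{GK}) and $Y\le\beta q$, the integrand is at most
\[
-\nu\Psi+\Big(\frac{\beta q}{50}+C\Big)v^2F^m\Gamma,\qquad\text{where}\quad \nu\Psi=\Big(\frac9{25}-o(1)\Big)|\nabla v|^2aF^m\Gamma .
\]
For a bounded function $y$ vanishing on $B_1$, expanding $\int|\nabla y-\frac{\beta x}{2a}y|^2aF^m\Gamma\ge0$ and integrating by parts gives the Hardy inequality
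\[
\int|\nabla y|^2aF^m\Gamma\ge\int\Big(\frac{\beta^2q}4-\frac\beta2\big(n+(m+1)\lambda\big)\Big)y^2F^m\Gamma .
\]
Apply it to $v$, cut off between $r=1$ and $r=2$. At $\beta=\frac12$ we have $\frac9{25}\cdot\frac{\beta^2}4=\frac9{400}$ and $\frac\beta{50}=\frac4{400}$. Since $q\ge r$, for a large $L=L(n)$ we get
\[
\int_{r>1}\Big(\frac{\beta q}{50}+C+1\Big)v^2F^m\Gamma\le\frac23\int_{r>1}\nu\Psi+C\int_{1<r<L}v^2 .
\]
The first claim follows with $\cA=\{\frac12+\varepsilon_0\le r\le L\}$. The second holds because $\varphi F^m\Psi\ge c$ on $\cA$.
\end{proof}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Gamma_0\,dx)$. Put $\bar v=\frac15v\,1_{\{r_m<r<1/r_m\}}$, so that $\|\bar v\|^2\le C\cD$.

\begin{lem}\label{mean}
We have
\[
J=\int_{r_m<r<1/r_m}\frac{\xi^9-1}9\,\Gamma_0+o(1),\qquad |J-\langle\bar v,1\rangle|\le C\|\bar v\|^2+o(1)\sqrt\cD .
\]
\end{lem}
\begin{proof}
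On $[r_m,1/r_m]$ use Lemma \ref{prof} and $K=v/5+O(v^2)$. We show that the integral of $|\Phi\Psi|$ over the rest of $\R^n$ is $o(1)\min\{1,\sqrt\cD\}$.

For $r>1/r_m$ we have $|\Phi\Psi|\le C|v|F^m\Gamma$, and the integral of $F^m\Gamma$ there is $o(1)$. On $\{r<r_m,\ \Psi>0\}$, a set of volume $o(1)$, (\ref{R}) gives $|\Phi\Psi|\le a|\tilde z|\le|f|+\cR\le C\sqrt\cR\le C$. In both regions the Cauchy--Schwarz inequality gives the claim.

On $\{\Psi\le0\}$ we have $\sigma\le2$ and $|\Phi|=|z|\le2m$. Moreover $|\Psi|\le Ck(1+g)$ in the hole, and $|\Psi|\le ma\lambda\le Ck$ outside it. So the integral is at most $C\kappa$. It remains to bound it by $C\sqrt{\kappa\cG}$ when $\cG\le\kappa$. Since
\[
\int_{r>\rho,\ \Psi\le0}\frac{\Psi^2F}a\le Ckm\int_{0<\sigma<2}F'\,dx\le C\kappa,
\]
(\ref{R}) and the Cauchy--Schwarz inequality give this bound on the part where $r>\rho$ and $|z|\le F$. For the remaining part, let $0<\tau\le1$. The layer $|\sigma|<\tau$ contributes at most $C\kappa\tau$. Outside the layer, $|z\Psi|$ is at most $C/\tau$ times the integrand of $\cG$. Indeed, $g\ge\tau$ in the hole, and $\cR\ge ca|z|\ge ck\tau|z|$ outside it. Optimizing $\kappa\tau+\cG/\tau$ finishes the proof.
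\end{proof}

We can now verify (P1) with $s_1=1$. Fix $L>2$ and put $M=(1+\eta)L^{m\gamma}=1+\eta+o(1)$. Since $u_t\ge0$, the function $E=M-w$ is a non-negative supersolution of $E_t=M^{1-1/m}\Delta E$ in $B_L$. Comparison with the Dirichlet heat kernel gives
\[
\int_{B_{L/2}}E(x,-1)\,dx\le C_LE(x_1,0)=o(1).
\]
So $w(\cdot,-1)\to1+\eta$ in $L^1_{loc}$ as $m\to\infty$, and Lemma \ref{mean} gives $J(1)>0$. It also gives $J(s)<-\eta$ for large $s$, because $\xi\to0$.

\subsubsection{Correction by low modes}

We turn to (P2). Assume $J\ge-\eta$. By (\ref{upper}) and Lemma \ref{mean},
\begin{equation}\label{small}
\langle|\bar v|,1\rangle+\|\bar v\|^2\le C\eta .
\end{equation}
Let $H_0=1,H_1,\dots$ be an orthogonal basis of $L^2(\Gamma_0\,dx)$ made of Hermite polynomials, of degrees $d_j$. Then $\cL(H_j\Gamma_0)=-\frac{d_j}2H_j\Gamma_0$. Put $p_j=\langle\bar v,H_j\rangle$. For each $\varepsilon_1>0$ there are $j_0$ and $C_1$ such that, for all functions $y$,
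\[
\int_\cA y^2\le\varepsilon_1\Big(\int_\cA|\nabla y|^2+\|y\|^2\Big)+C_1\sum_{j\le j_0}\langle y,H_j\rangle^2 .
\]
Otherwise a sequence with $\int_\cA y^2=1$ would be bounded in $H^1(\cA)$ and tend weakly to zero, contrary to Rellich's theorem. So Lemma \ref{dJ} gives $j_0$ and $B$, depending only on $n$, with
\begin{equation}\label{dJ2}
\dot J\le-c\cD+\frac B2\sum_{j=0}^{j_0}p_j^2 .
\end{equation}

Let $\varepsilon>0$. For $1\le j\le j_0$ choose $\chi_j\in C_c^\infty(\R^n\setminus\{0\})$ such that
\[
\chi_j-(H_j-H_j(0))\Gamma_0\qquad\text{and}\qquad\cL\chi_j+\tfrac{d_j}2H_j\Gamma_0
\]
have norm at most $\varepsilon$ in $L^2(\Gamma_0^{-1}dx)$. This is possible because $H_j-H_j(0)=O(r)$. Indeed, a cut-off which is a smooth function of $\log r/\log l$, varying on $l^2<r<l$, produces errors $O(1/(r|\log l|))$ there. These tend to zero in $L^2$ as $l\to0$, since $n\ge2$. Define
\[
c_j=\int\Phi\,s^{-b}\chi_j(x/s^\beta)\,dx,\qquad Q=B\sum_{j=1}^{j_0}c_j^2 .
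\]
On the support of $\chi_j$, each of $\tilde z$, $f$, $UK$ and $U^mG$ equals $\bar v+O(\bar v^2)+o(1)|\bar v|$. Also $1_S\le C\bar v^2$ and $|\chi_j|\le C_\varepsilon\Psi$ there. Take $\eta$ small in terms of $\varepsilon$. Then (\ref{dec}) and (\ref{small}) give $|c_j|\le C_\varepsilon\eta$ and
\begin{align*}
c_j&=p_j-H_j(0)p_0+O(\varepsilon\sqrt\cD),\\
\dot c_j&=-\tfrac{d_j}2p_j+O(\varepsilon\sqrt\cD)+O(C_\varepsilon\cD).
\end{align*}
Since $d_j\ge1$ and $|p_j|\le C\sqrt\cD$, we obtain
\[
2c_j\dot c_j\le-\tfrac12p_j^2+Cp_0^2+(C\varepsilon+C_\varepsilon\eta)\cD .
\]
Choose $\varepsilon$ small, and then $\eta$. Together with (\ref{dJ2}), this gives $\dot\cE\le-\frac c2\cD+Cp_0^2$. Finally $Q\le C_\varepsilon\eta\min\{\eta,\sqrt\cD\}$, so $Q<\eta$. By Lemma \ref{mean} and (\ref{small}),
\[
|p_0|\le|\cE|+\big(C_\varepsilon\eta+C\sqrt\eta+o(1)\big)\sqrt\cD .
\]
Hence $\dot\cE\le C\cE^2$. This is (P2), and Proposition \ref{liou} is proved for large $m$.

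\subsection{FDE with small $m$}

\subsubsection{The profile}

Let $n\ge3$ and normalize $F(0)=1$.

\begin{lem}\label{prof2}
As $m\to0$ we have $\alpha\to0$, and $F\to1$, $\nabla F\to0$, $Y\to r^2/2$, $\Gamma\to\Gamma_0$ and $\Psi\to\Gamma_0$ locally uniformly on $\R^n$. Moreover
\begin{equation}\label{Psi}
|\Psi|\le Ce^{-r^2/10}+o(m)\,r^{2-n},
\end{equation}
and there is $L_0=L_0(n)$ such that $\Delta\Psi>0$ and $|\Psi|\le Ca\Delta\Psi$ for $r\ge L_0$.
\end{lem}
\begin{proof}
By Lemma \ref{mono}, $\ell=-\lambda$ increases from $0$ to $(n-2)/m$. Let $r_1$ be the point where $\ell=n+1$, and let $q_1=q(r_1)$. For $r\ge r_1$ we have $F\le F(r_1)(r_1/r)^{n+1}$. As $\ell\le Y$, (\ref{Y}) gives
\[
r^{n-2}F^m\ell\le Z:=Cr_1^{n-2}F^m(r_1)(1+q_1)\qquad(r\ge r_1).
\]
Integrating $(F^m)'=-m\ell F^m$ from infinity gives $r^{n-2}F^m\le mZ$ for $r\ge r_1$. At $r=r_1$ this says $q_1\ge c/m$.

On $[r_1/e,r_1]$, (\ref{ode}) gives $q\ge e^{-2}q_1$ and $\ell'\ge\alpha q-n^2$. So $\alpha q_1\le C$ and $\alpha\le Cm$. Also $\ell'\le r^2(\ell+\alpha)$ everywhere, whence $\ell\le\alpha(e^{r^2/2}-1)$. This proves the local limits.

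Fix a large $L$. On $[L,r_1]$, as long as $F\ge\frac12$, we have $\ell'\ge(\beta q-n)\ell\ge L^2\ell/8$. Therefore $\log(F(L)/F(r))\le8(n+1)/L^2$, and it follows that $F\ge\frac12$ on all of $[0,r_1]$. On this interval $Y\ge r^2/5$, so $\Gamma\le e^{-r^2/10}$ and $|\Psi|\le Ce^{-r^2/10}$. Since $\Gamma/F$ decreases, for $r\ge r_1$ we have
\[
|\Psi|\le(\Gamma/F)F^m(1+\ell)\le Ce^{-r_1^2/10}r_1^n\,r^{2-n}.
\]
As $r_1^2\ge q_1\ge c/m$, this proves (\ref{Psi}).

Choose $L_0$ so that $Y(L_0)>4n^2+4n$. By (\ref{Y}), $Y'\ge q-n\ell$. So $Y=\beta q+\ell$ increases beyond $L_0$ as long as $\ell\le4n$. Once $\ell>4n$, we have $Y>\ell>4n$. Thus $Y\ge4n\ge4b$ on $r\ge L_0$. There $\Delta\Psi\ge Y\Gamma/4$, while $|\Psi|\le a\Gamma(1+Y)$.
\end{proof}

\subsubsection{Decomposition of the functional}

By (F2), $w(\cdot,0)$ is superharmonic. It vanishes at the origin, so $u(\cdot,0)\equiv0$. Moreover there is $|x_1|\le1$ with $u(x_1,t)\ge A=1+\eta$ for $t\le-2$. For $s\ge1$ we have $u_s\le A\max\{1,|x|^\gamma,|t|^\alpha\}$, and $u_s\to0$ locally uniformly as $s\to\infty$.

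Test (\ref{eq2}) on $[-1,0]$ with the Green function of $B_R$ with pole at the origin, and let $R\to\infty$. This gives
\begin{equation}\label{pot}
\int u_s(x,-1)|x|^{2-n}dx\le C/m,
\end{equation}
and the same bound holds for $F$. With (\ref{Psi}) we obtain
\begin{equation}\label{tail2}
\int_{r>L}(u+F)|\Psi|\le Ce^{-L^2/20}+o(1).
\end{equation}
In this subsection we set
\[
z=u-U,\qquad f=\frac{w-U^m}m,\qquad \cR=az-f,\qquad J=\int z\psi\,dx .
\]
Thus $z_t=\Delta f$ and $J=\int(u-1)\Gamma_0+o(1)$. The function $J$ is continuous by (\ref{pot}) and the monotonicity of $u$ in time. For $m\le\frac12$ we have $(y^m-1)/m\le2(\sqrt y-1)$, and so
\begin{equation}\label{R2}
\cR\ge a(\sqrt u-\sqrt F)^2\ge\frac{az^2}{2(u+F)}.
\end{equation}
We claim that
\begin{equation}\label{dJ3}
\dot J\le-\int\cR\,\Delta\Psi .
\end{equation}
To see this, test $z_t=\Delta f$ with $(\psi-\psi(R,t))1_{B_R}$. Besides $-\int_{B_R}\cR\Delta\Psi$, this produces the terms $-\psi_t(R)\int_{B_R}z$ and $-\partial_r\psi(R)\int_{\partial B_R}f$. By Lemma \ref{adj}, $\Psi$ and $\Psi'$ are $O(r^{2-n})$, and $\Psi'>0$ for large $r$. So as $R\to\infty$ the first term tends to zero, by (\ref{pot}) and dominated convergence. The second is at most $O(R^{2-n})$, because $f\ge-U^m/m$. This proves (\ref{dJ3}).

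\begin{lem}\label{spread}
If $s\ge1$ and $u_s(y,-\frac12)\ge A-\omega$ for some $|y|\le1$ and $0\le\omega\le\frac12$, then $|u_s(\cdot,-1)-A|\le C_L\omega+o(1)$ on $B_L$, for each $L\ge1$.
\end{lem}
\begin{proof}
Let $M=A(4L)^\gamma=A+o(1)$ and $E=(M^m-u_s^m)/m$. On $B_{4L}\times[-1,0]$ the function $E$ is non-negative. Since $u_t\le0$, it is subharmonic in $x$ and a supersolution of $E_t=M^{m-1}\Delta E$. Hence
\[
\sup_{B_L}E(\cdot,-1)\le C\int_{B_{2L}}E(\cdot,-1)\le C_LE(y,-\tfrac12).
\]
To finish, use $E\ge M^{m-1}(M-u_s)$.
\end{proof}

For $4\le s\le8$ the lemma applies with $y=s^{-\beta}x_1$ and $\omega=o(1)$. In particular $J(4)>0$. As $u_s\to0$ for $s\to\infty$, (P1) holds with $s_1=4$.

\subsubsection{Quadratic correction}

Suppose $J\ge-\eta$ on $[4,s_2]$. For $8\le s\le s_2$, the inequality $J(s/2)\ge-\eta$ and the upper bound on $u$ give a point of $B_1$ where $u_{s/2}(\cdot,-1)\ge1-C\eta$. So Lemma \ref{spread} applies for all $s\in[4,s_2]$, and
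\begin{equation}\label{close}
|u-1|+|z|\le C_L\eta\qquad\text{on }B_{2L}.
\end{equation}
We choose $L\ge L_0$ large first, then $\eta$, and then $m$. Let $\zeta(x)=\zeta_0(x/L)$, where $\zeta_0$ is a fixed smooth cut-off equal to $1$ on $B_1$ and supported in $B_2$. Put
\[
X=(n+2)\zeta\Gamma_0,\qquad Q=\int z^2s^{-b-\alpha}X(x/s^\beta)\,dx .
\]
We have $\nabla f=u^{m-1}\nabla z+(u^{m-1}-a)\nabla F$ and $|\nabla X|^2\le C_LX$. Integrating by parts and using (\ref{close}) gives
\[
\dot Q\le-\int|\nabla z|^2X+\int z^2\cL X+C_L\eta\int_{B_{2L}}z^2 .
\]
Here $\cL X=(n+2)(\Delta\zeta-\frac12x\cdot\nabla\zeta)\Gamma_0\le C\Gamma_01_{\{L<r<2L\}}$. On $B_{2L}$ we also have
\[
\cR\Delta\Psi=\tfrac18(r^2-2n)z^2\Gamma_0+O(C_L\eta)z^2 .
\]
For large $L$, half of this absorbs $z^2\cL X$ on $L<r<2L$. On $B_L$ we use the Gaussian Poincar\'e inequality for convex sets,
\[
\int_{B_L}z^2\Gamma_0\le2\int_{B_L}|\nabla z|^2\Gamma_0+Cp^2,\qquad p=\int_{B_L}z\Gamma_0 .
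\]
Adding (\ref{dJ3}), we find, with $c$ and $C$ independent of $L$,
\[
\dot\cE\le-c\cD+Cp^2,\qquad \cD=\int_{B_L}z^2\Gamma_0+\int_{r>L}\cR\Delta\Psi .
\]
By (\ref{tail2}), (\ref{R2}) and Lemma \ref{prof2},
\[
\Big(\int_{r>L}|z\Psi|\Big)^2\le\int_{r>L}(u+F)|\Psi|\int_{r>L}\frac{z^2|\Psi|}{u+F}\le\big(Ce^{-L^2/20}+o(1)\big)\cD .
\]
Also $Q\le C_L\eta\min\{\eta,\sqrt\cD\}$. Therefore $Q<\eta$ and
\[
|p|\le|\cE|+\big(Ce^{-L^2/40}+C_L\eta+o(1)\big)\sqrt\cD .
\]
Hence $\dot\cE\le C\cE^2$, which is (P2). This proves Proposition \ref{liou} for small $m$, and completes the proof of Theorem \ref{T1}.

\end{document}
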